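\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\op}[1]{\mathsf{#1}\,}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\proc}[3]{[\,#1\,]^{#2}_{#3}}
\newcommand{\home}[1]{[\,#1\,]^{\odot}_{1}}
\newcommand{\msg}[3]{\langle #1\rangle^{#2}_{#3}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\sys}{\triangleright}
\newcommand{\lk}{\leftrightarrow}
\newcommand{\step}{\longrightarrow}
\newcommand{\wstep}{\Longrightarrow}
\newcommand{\lstep}[1]{\xrightarrow{#1}}
\newcommand{\lwstep}[1]{\xRightarrow{#1}}
\newcommand{\fn}{\ms{fn}}
\newcommand{\pcong}{\cong_{\ms p}}
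\newcommand{\old}{\approx_{\ms{FLS}}}
\newcommand{\ift}[2]{\ms{if}\ #1\ \ms{then}\ #2}
\newcommand{\Done}{\mathit{Done}}
\newcommand{\Back}{\mathit{Back}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\rl}[1]{\textsc{#1}}

\begin{document}

\title[Full Abstraction and a Universal Observer for Weak Recovery]{Full Abstraction and a Universal Observer\\ for Distributed Systems with Weak Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The calculus D$\pi$FR of Fabbretti, Lanese and Stefani describes distributed systems whose nodes crash, recover, and hold outdated beliefs about each other. Its main theorem identifies weak barbed congruence with a weak labelled bisimilarity. We show that both inclusions of that theorem fail, and we give a first-order labelled transition system whose weak bisimilarity does coincide with the congruence. We do the same for the congruence induced by programs, that is, by contexts that cannot forge messages in transit. For the latter we prove more. If integer literals are bounded below, one finite observer, which depends only on the names and sorts in use, tells all inequivalent systems apart through plain barbed bisimilarity. No image-finiteness assumption is needed. Both restrictions are necessary: with forged messages, or with literals unbounded below, even all contexts together, each applied once, give a strictly coarser equivalence.
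\end{abstract}

\maketitle

\section{Introduction}

\textbf{Goal and motivations}.
When a node crashes and is restarted, its peers do not learn of it at once. For a while they address an instance that no longer exists, and messages sent by that instance may still be travelling. Fabbretti, Lanese and Stefani \cite{FLS25} designed D$\pi$FR to describe such situations, building on the calculus D$\pi$F \cite{FH08} and on the behavior of Erlang. Each location carries an incarnation number and a \emph{view}, which records the incarnations it attributes to the other locations. The main theorem of \cite{FLS25} states that weak barbed congruence coincides with weak bisimilarity on a labelled transition system (LTS). We know of no other full abstraction statement for this model of recovery.

We address two questions. The first is which labels capture what a context can do with views. The second concerns the congruence itself. Following Honda and Yoshida \cite{HY95}, it allows a new context to be added after every step of the bisimulation game. In the definition of Milner and Sangiorgi \cite{MS92} the context is chosen once, as it is when a component is deployed. Labelled characterizations of this \emph{one-shot} equivalence usually assume image-finiteness or contexts with infinite sums \cite{SW01}. Fournet and Gonthier \cite{FG05} removed these assumptions for asynchronous calculi without failures. The table compares their results, those of \cite{FLS25}, and ours.

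\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{FLS25} & \cite{FG05} & this paper\\ \hline
Crashes, recovery and views & yes & no & yes\\ \hline
Synchronous outputs & yes & no & yes\\ \hline
Fully abstract bisimilarity & refuted here & yes & yes\\ \hline
One-shot contexts suffice & not considered & yes & exact conditions\\ \hline
\end{tabular}
\end{center}

\medskip
\textbf{Approach and contributions}.
The LTS of \cite{FLS25} lets the environment read whether a belief is correct. A context, however, can overwrite a belief, and it can read one only by sending a message, whose fate is decided later. We therefore replace the reading label by labels that erase a belief or launch a message with a fixed payload. A context may also contain messages that are already in transit, in the name of incarnations that crashed long ago. Such \emph{forged} messages add observational power, so we treat both arbitrary contexts and contexts without messages, which we call \emph{programs}.

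Our results are the following.
\begin{enumerate}
\item The bisimilarity of \cite{FLS25} is neither sound nor complete for weak barbed congruence (Propositions~\ref{prop:unsound} and~\ref{prop:incomplete}).
\item The new LTS is fully abstract for the congruence of \cite{FLS25}. Without its forging label, it is fully abstract for the congruence induced by programs (Theorem~\ref{thm:fa}).
\item If integer literals are bounded below, a single program, applied once, characterizes the second congruence on all systems with given names and sorts (Theorem~\ref{thm:one}).
\item The one-shot and the reduction-closed definitions differ as soon as forging is allowed or literals are unbounded below (Theorem~\ref{thm:limits}).
\end{enumerate}

\textbf{Organization}.
Section~\ref{sec:example} shows informally why views call for new labels. Section~\ref{sec:calculus} recalls the calculus, and Section~\ref{sec:theory} defines the equivalences and states the theorems. Section~\ref{sec:action} works through three examples, two of which refute the earlier theorem. Section~\ref{sec:related} reviews related work. The proofs of the theorems are in the Appendices.

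\section{Stale Views: Motivating Example}\label{sec:example}

Let $\Delta$ be a network with two linked locations $n$ and $m$. Location $n$ is in its first incarnation. Location $m$ has been restarted and is in its second, but $n$ still believes it to be in its first. This network arises in the Erlang experiment of \cite[Section~7]{FLS25}, where it is called $\Delta_5$. Consider
\[
\mathbf{send}=\Delta\sys\proc{\op{spawn}m.\overline s}{n}{1},
\qquad
\mathbf{skip}=\Delta\sys\proc{\op{spawn}m.\nil}{n}{1}.
\]
In both systems the spawn is addressed to the first incarnation of $m$, so it is lost. The labels of \cite{FLS25} let the environment kill and restart locations, and cut and restore links. None of this rescues the spawn: the only such action that changes the belief of $n$ is a restart of $n$, after which the spawning process is dead. So the two systems are bisimilar.

Now add the process $\proc{\op{forget}m.\nil}{n}{1}$, which erases the stale belief. The spawn can then reach the running incarnation of $m$, and $\mathbf{send}$ offers an output on $s$, which $\mathbf{skip}$ never does. The process $\proc{\op{spawn}n.\nil}{m}{2}$ has the same effect, since its message refreshes the belief of $n$. Thus it is enough for the restarted node to contact its peer to separate two bisimilar systems.

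\section{The Calculus}\label{sec:calculus}

This section recalls D$\pi$FR from \cite{FLS25}.

\subsection{Names and Notations}

Names are channels $x,y,t,\dots$ and locations $l,m,n,\dots$. There is also a constant location $\odot$, which cannot be killed and is never bound. \emph{Values} are names, $\odot$, and the integers in a set $D$ with $\mathbb N^+\subseteq D\subseteq\mathbb Z$. In \cite{FLS25}, $D=\mathbb Z$. Results that do not mention $D$ hold for every $D$.

Terms are assumed to be well-sorted in \cite{FLS25}. To be definite, we take as sorts the regular trees generated by $s::=\ms{loc}\mid\ms{int}\mid\ms{ch}(\tilde s)$, with infinitely many names of each sort other than $\ms{int}$. Bound names are chosen distinct from all other names in sight.

\subsection{Syntax}

Processes, configurations and systems are given by
\begin{align*}
P,Q::={}&\nil\ \big|\ \out{x}{\tilde u}.P\ \big|\ x(\tilde y).P\ \big|\ {!x(\tilde y).P}\ \big|\ \nu w.P\ \big|\ \ift{u=u'}{P}\ \ms{else}\ Q\ \big|\ (P\mid Q)\\
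&\big|\ \ms{node}(m,\iota).P\ \big|\ \op{forget}m.P\ \big|\ \op{spawn}m.P\ \big|\ \ms{kill}\\
&\big|\ \op{create}m.P\ \big|\ \op{link}m.P\ \big|\ \op{unlink}m.P\\
L,N::={}&\nil\ \big|\ \proc{P}{n}{\lambda}\ \big|\ \msg{(m,\kappa):P}{n}{\lambda}\ \big|\ N\parallel L
\qquad\qquad S,R::=\Delta\sys N\ \big|\ \nu w.S
\end{align*}
with $\lambda\ge1$ and $\kappa\ge0$. Input, restriction and $\ms{node}$ are binders, and location operands may be $\odot$. The \emph{component} $\proc{P}{n}{\lambda}$ is a process at incarnation $\lambda$ of $n$. The component $\msg{(m,\kappa):P}{n}{\lambda}$ is a \emph{message} from $n_\lambda$ to incarnation $\kappa$ of $m$, where $\kappa=0$ stands for any incarnation.

A network $\Delta=\langle\mc A,\mc L,\mc V\rangle$ has three parts.
\begin{itemize}
\item $\mc A(n)=\lambda>0$ means that $n_\lambda$ is \emph{alive}. Otherwise $n$ is \emph{dead}: $\mc A(n)=-\lambda$ if $n_\lambda$ was the last incarnation, and $\mc A(n)=0$ if there was none. Always $\mc A(\odot)=1$.
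\item $\mc L$ is a set of undirected links $n\lk m$.
\item $\mc V(n,m)\in\mathbb N$ is the incarnation that $n$ attributes to $m$, or $0$ for no belief. The \emph{blank} view is $0$ everywhere, except that it is $1$ on $\odot$.
\end{itemize}
Only finitely many locations have $\mc A(n)\ne0$ or a link. They count as free names of the network, and the others have a blank view. A system is \emph{well-formed} if $\mc V(n,m)\le|\mc A(m)|$ for all $n,m$, and each message $\msg{(m,\kappa):P}{n}{\lambda}$ has $\lambda\le|\mc A(n)|$ and $\kappa\le|\mc A(m)|$. All systems are well-formed and have no free integer variables.

For $S=\nu\tilde u.\Delta\sys N$ and $\fn(L)\cap\tilde u=\emptyset$ we write $S\parallel L$ for $\nu\tilde u.\Delta\sys N\parallel L$. For $n\notin\tilde u$ we write $\mc A_S(n)$ for $\mc A(n)$. We omit trailing $\nil$ and $\ms{else}\ \nil$. With $c$ and $l$ fresh, we abbreviate
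\begin{gather*}
!P=\nu c.(\overline c\mid{!c.(P\mid\overline c)}),\qquad
P_1\oplus\dots\oplus P_r=\nu c.(\overline c\mid c.P_1\mid\dots\mid c.P_r),\\
\op{goto}n.P=\nu l.\,\op{create}l.\,\op{link}n.\,\op{spawn}n.P .
\end{gather*}

\subsection{Reduction Semantics}

We identify systems up to $\alpha$-conversion, the commutative monoid laws for $\parallel$, and the reordering and removal of unused restrictions. We also drop the inactive components $\proc{\nil}{n}{\lambda}$. Reduction $\step$ is generated by the rules of Fig.~\ref{fig:red}, closed under $\parallel$ and restriction. Its reflexive and transitive closure is $\wstep$.

\begin{figure}[t]\small
\[
\begin{array}{lll}
\rl{bang}&[!x(\tilde y).P]\step[x(\tilde y).(P\mid{!x(\tilde y).P})]&\\
\rl{fork}&[P\mid Q]\step[P]\parallel[Q]&\\
\rl{new}&[\nu w.P]\step[P]&w\text{ fresh, restricted at top level}\\
\rl{if}&[\ift{u=u'}{P}\ \ms{else}\ Q]\step[P]&\text{if }u=u'\text{; otherwise the result is }[Q]\\
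\rl{node}&[\ms{node}(m,\iota).P]\step[P\{n,\lambda/m,\iota\}]&\\
\rl{msg}&[\out{x}{\tilde u}.Q]\parallel[x(\tilde y).P]\step[Q]\parallel[P\{\tilde u/\tilde y\}]&\\
\rl{forget}&[\op{forget}m.P]\step[P]&\mc V(n,m):=0\\
\rl{link}&[\op{link}m.P]\step[P]&\text{if }n\not\lk m\text{; add the link}\\
\rl{unlink}&[\op{unlink}m.P]\step[P]&\text{if }n\lk m\text{; remove the link}\\
\rl{kill}&[\ms{kill}]\step\nil&\text{if }n\ne\odot;\ \mc A(n):=-\lambda\\
\rl{create-s}&[\op{create}m.P]\step\proc{P}{m}{\kappa+1}&\text{if }\mc A(m)=-\kappa\le0;\\
&&\mc A(m):=\kappa+1,\text{ view of $m$ made blank}\\
\rl{create-f}&[\op{create}m.P]\step\nil&\text{if }\mc A(m)>0\\
\rl{spawn-l}&[\op{spawn}n.P]\step[P]&\\
\rl{spawn-c-s}&[\op{spawn}m.P]\step\msg{(m,\mc V(n,m)):P}{n}{\lambda}&\text{if }m\ne n,\ n\lk m\\
\rl{spawn-c-f}&[\op{spawn}m.P]\step\nil&\text{if }m\ne n,\ n\not\lk m;\ \mc V(n,m):=0\\[1ex]
\rl{spawn-s}&\msg{(m,\kappa):P}{n}{\lambda}\step\proc{P}{m}{\mc A(m)}&\text{if }\mc A(m)>0,\ \kappa\in\{0,\mc A(m)\},\ n\lk m\\
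&&\text{and }\mc V(m,n)\le\lambda;\ \mc V(m,n):=\lambda\\
\rl{spawn-f}&\msg{(m,\kappa):P}{n}{\lambda}\step\nil&\text{if }\kappa\notin\{0,\mc A(m)\}\text{ or }n\not\lk m\\
&&\text{or }\lambda<\mc V(m,n);\ \mc V(n,m):=0
\end{array}
\]
\caption{Reduction rules. Here $[P]$ stands for $\proc{P}{n}{\lambda}$, with $n_\lambda$ alive. The last two rules do not require $n_\lambda$ to be alive. Assignments to $\mc V(n,n)$ have no effect.}
\label{fig:red}
\end{figure}

We use two consequences of the rules throughout. First, $\mc A(n)$ can only increase in the order $0\prec1\prec-1\prec2\prec-2\prec\cdots$. Second, $\op{goto}n.P$ can move $P$ to any live location $n$. Whether it succeeds or not, it changes only network entries that involve its private \emph{relay} $l$.

\section{Behavioral Theory}\label{sec:theory}

\subsection{Weak Barbed Congruence}

A system has the \emph{barb} $x@n_\lambda$ if it has a component $\proc{\out{x}{\tilde u}.P}{n}{\lambda}$ with $n_\lambda$ alive and $x,n$ unrestricted. It then also has the \emph{location barb} $n$. It has a barb \emph{weakly} if it reduces by $\wstep$ to a system with that barb.

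\begin{defi}[Barbed Bisimilarity]
A symmetric relation $\mc R$ is a \emph{barbed bisimulation} if, whenever $S\mathrel{\mc R}R$, every barb of $S$ is a weak barb of $R$, and $S\step S'$ implies $R\wstep R'$ with $S'\mathrel{\mc R}R'$. The largest one is $\approx_{\ms b}$. With location barbs in place of barbs we obtain the coarser relation $\approx_{\ms l}$.
\end{defi}

A \emph{context} has the form $\nu\tilde w.(-\parallel L)$. It is a \emph{program context} if $L$ contains no message. A context is applied to a pair of systems only if both results are well-formed.

\begin{defi}[Congruences]
\emph{Weak barbed congruence} $\cong$ is the largest barbed bisimulation closed under contexts. \emph{Program congruence} $\pcong$ is the largest one closed under program contexts. The \emph{one-shot} equivalence $S\cong^1R$ holds if $C[S]\approx_{\ms b}C[R]$ for all contexts $C$, and $S\pcong^1R$ holds if this is true for all program contexts.
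\end{defi}

\begin{lem}\label{lem:inc}
If $S\pcong R$ then $\mc A_S=\mc A_R$.
\end{lem}
\begin{proof}
Let $x$ be fresh. If $\mc A_S(n)=\lambda>0$, add $\proc{\overline x}{n}{\lambda}$ and consider the barb $x@n_\lambda$. If $\mc A_S(n)=-\kappa\le0$, add $\home{\op{create}n.\overline x}$ and consider the barb $x@n_{\kappa+1}$. To show this barb, $R$ must pass through a state in which $\mc A(n)=\mc A_S(n)$. Hence $\mc A_R(n)\preceq\mc A_S(n)$, and we conclude by symmetry.
\end{proof}

Congruent systems therefore accept the same contexts. It follows that $\cong$ and $\pcong$ are equivalence relations, and that $\cong$ is the congruence of \cite{FLS25}. All these relations are invariant under sort-preserving permutations of names.

\begin{lem}[Housekeeping]\label{lem:house}
The equivalence $\simeq$ generated by the following operations is included in $\cong$.
\begin{enumerate}
\item Delete all components that are inputs, plain or replicated, on a restricted channel that occurs in no other component.
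\item Erase all network entries about a restricted location absent from the configuration.
\item Perform a \rl{fork}, \rl{bang} or \rl{new} step at $\odot$.
\end{enumerate}
\end{lem}
\begin{proof}
The components in (1) can never act and the entries in (2) are never read, in any context. A step as in (3) stays enabled because $\odot$ stays alive. Its redex has no barb and takes part in no other step, so the step commutes with every other one. Each operation, together with its converse and the identity, is thus a barbed bisimulation closed under contexts.
\end{proof}

Operations (1) and (2) preserve single steps, and the steps in (3) terminate and commute with all others. We may therefore perform all three eagerly when we play a bisimulation game.

\subsection{A Labeled Transition Semantics}

Silent transitions $\lstep{\tau}$ are reductions. The visible transitions of a system $\nu\tilde u.\Delta\sys N$ are listed in Fig.~\ref{fig:lts}. We write $\lwstep{\tau}$ for $\wstep$, and $\lwstep{\alpha}$ for $\wstep\lstep{\alpha}\wstep$ if $\alpha\neq\tau$.

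\begin{figure}[t]\small
\[
\begin{array}{lll}
\text{label}&\text{condition}&\text{effect}\\ \hline
\nu\tilde w.\out{x}{\tilde v}@n_\lambda&\proc{\out{x}{\tilde v}.P}{n}{\lambda}\text{ in }N,\ \tilde w=\tilde u\cap\tilde v&\text{it becomes }\proc{P}{n}{\lambda};\ \nu\tilde w\text{ is removed}\\
x(\tilde v)@n_\lambda&\proc{x(\tilde y).P}{n}{\lambda}\text{ in }N&\text{it becomes }\proc{P\{\tilde v/\tilde y\}}{n}{\lambda}\\
\ms{kill}(n_\lambda)&n\ne\odot&\mc A(n):=-\lambda\\
\ms{link}(n_\lambda,m)&n\not\lk m&\text{add the link}\\
\ms{unlink}(n_\lambda,m)&n\lk m&\text{remove the link}\\
\ms{create}(n,\kappa+1)&\mc A(n)=-\kappa\le0&\mc A(n):=\kappa+1,\text{ view of $n$ made blank}\\ \hline
\ms{forget}(n_\lambda,m)&&\mc V(n,m):=0\\
\ms{spawn}(n_\lambda,m,t)&&\text{add }\proc{\op{spawn}m.\overline t}{n}{\lambda}\\
\ms{forge}(n,\lambda,m,\kappa,t)&1\le\lambda\le|\mc A(n)|,\ 0\le\kappa\le|\mc A(m)|&\text{add }\msg{(m,\kappa):\overline t}{n}{\lambda}
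\end{array}
\]
\caption{Visible transitions of $\nu\tilde u.\Delta\sys N$. The free names of a label are not in $\tilde u$. A label that mentions $n_\lambda$ requires $n_\lambda$ to be alive.}
\label{fig:lts}
\end{figure}

The first six rules are those of \cite{FLS25}. That paper has one further rule: a transition $S\lstep{n_\lambda\succ m}S$, available when $n_\lambda$ is alive and $\mc V(n,m)\in\{0,\mc A(m)\}$. We write $\old$ and $\sim_{\ms{FLS}}$ for weak and strong bisimilarity over those seven rules and $\tau$.

We drop the seventh rule and add the last three of Fig.~\ref{fig:lts}. The channel $t$ is called the \emph{trigger} of the label. It stands for an arbitrary payload, so labels contain only names and numbers.

A context can learn a private location by communication, but it cannot contain a message that has this location as source or target. Bisimulations must therefore remember which names were extruded. We index them by $E$, which is either a finite set of names or the symbol $\top$, meaning that nothing can be forged. We put $\top\cup\tilde w=\top$.

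\begin{defi}[Weak Bisimilarity]
A label $\alpha$ is \emph{eligible} for $(E,S,R)$ if:
\begin{itemize}
\item its bound names $\ms{bn}(\alpha)$ and its trigger, if any, are not free in $S$ or $R$, and are outside $E$ when $E$ is finite;
\item if $\alpha=\ms{forge}(n,\lambda,m,\kappa,t)$, then $E$ is finite and $n,m\notin E$.
\end{itemize}
A family $(\mc R_E)$ of symmetric relations is a \emph{weak bisimulation} if, whenever $S\mathrel{\mc R_E}R$ and $S\lstep{\alpha}S'$ with $\alpha$ eligible, there is $R\lwstep{\alpha}R'$ with $S'\mathrel{\mc R_{E\cup\ms{bn}(\alpha)}}R'$. The largest one is $(\approx_E)$.
\end{defi}

Thus $\approx_\top$ is ordinary weak bisimilarity on the LTS without $\ms{forge}$.

\subsection{Full Abstraction}

\begin{thm}[Full Abstraction]\label{thm:fa}
For all systems $S$ and $R$,
\[
S\cong R\iff S\approx_\emptyset R,\qquad\qquad S\pcong R\iff S\approx_\top R .
\]
\end{thm}
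\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Completeness is Proposition~\ref{prop:complete}(a) and (b).
\end{proof}

For programs, the quantification over contexts can be eliminated altogether.

\begin{thm}[Universal Observer]\label{thm:one}
Let $D$ be bounded below. For every finite set $X$ of names and every finite set $\Sigma$ of sorts there is a process $U$ with the following property. If the free names of $S$ and $R$ are in $X$, and all their names have sorts in $\Sigma$, then the following are equivalent:
\begin{enumerate}
\item $S\approx_\top R$;
\item $S\pcong R$;
\item $S\pcong^1R$;
\item $S\parallel\home{U}\ \approx_{\ms l}\ R\parallel\home{U}$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:sound} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) hold by definition. The process $U$ is built in Appendix~\ref{app:observer}, and (4)$\Rightarrow$(1) is Proposition~\ref{prop:complete}(c).
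\end{proof}

Since $\ms{node}$ returns only positive numbers, the hypothesis on $D$ restricts only the constants written in programs. It cannot be dropped, and neither can the restriction to program contexts.

\begin{thm}[Limits of One-Shot Contexts]\label{thm:limits}
The equality ${\pcong}={\pcong^1}$ holds if and only if $D$ is bounded below. The inclusion ${\cong}\subseteq{\cong^1}$ is strict for every $D$.
\end{thm}
\begin{proof}
Combine Theorem~\ref{thm:one} with Propositions~\ref{prop:integers} and~\ref{prop:forging}, using ${\cong^1}\subseteq{\pcong^1}$.
\end{proof}

\section{Behavioral Theory in Action}\label{sec:action}

We first make the example of Section~\ref{sec:example} precise. Its network has $\mc A(n)=1$, $\mc A(m)=2$, the link $n\lk m$, and views that are blank except for $\mc V(n,m)=1$.

\begin{prop}[$\old$ Is Not Sound]\label{prop:unsound}
We have $\mathbf{send}\sim_{\ms{FLS}}\mathbf{skip}$, but $\mathbf{send}\not\pcong^1\mathbf{skip}$. In particular $\mathbf{send}\not\cong\mathbf{skip}$.
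\end{prop}
\begin{proof}
Take the identity together with the following pairs, where $\Delta'$ has $|\mc A(m)|\ge2$ and $\mc A(n)\ne0$:
\begin{enumerate}
\item $\Delta'\sys\proc{\op{spawn}m.\overline s}{n}{1}$ and $\Delta'\sys\proc{\op{spawn}m.\nil}{n}{1}$, provided $\mc V(n,m)=1$ if $\mc A(n)=1$;
\item $\Delta'\sys\msg{(m,1):\overline s}{n}{1}$ and $\Delta'\sys\msg{(m,1):\nil}{n}{1}$.
\end{enumerate}
The visible transitions of these systems depend only on $\Delta'$. They preserve the conditions, since the view of $n$ changes only when $n$ is restarted, and then $\mc A(n)\geq2$. A silent step from (1) leads to (2) by \rl{spawn-c-s}, or to identical systems by \rl{spawn-c-f}. In (2) the only silent step is \rl{spawn-f}, because $\mc A(m)\ne1$, and it leads to identical systems. So this relation is a strong bisimulation.

In parallel with $\proc{\op{forget}m}{n}{1}$, the system $\mathbf{send}$ reaches the barb $s@m_2$ by \rl{forget}, \rl{spawn-c-s} and \rl{spawn-s}. The system $\mathbf{skip}$ reaches no barb.
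\end{proof}

The gap in \cite{FLS25} is in the proof that bisimilarity is a congruence. A silent step of the context is treated there like a silent step of the system, although it may change a view in a way that no label reproduces.

\begin{prop}[$\old$ Is Not Complete]\label{prop:incomplete}
For $v\in\{0,1\}$ let $\Delta_v$ have $\mc A(m)=2$, no links, and $\mc V(\odot,m)=v$. Let $P=\op{unlink}m.\,\op{link}m.\,\op{forget}m$ and $T_v=\Delta_v\sys\home{!P}$. Then $T_0\cong T_1$, but $T_0\not\old T_1$.
\end{prop}
\begin{proof}
The system $T_0$ has a transition labelled $\odot_1\succ m$. The silent steps of $T_1$ only release copies of $P$, which are blocked for want of a link. So $T_1$ cannot match this transition.

For the congruence, note that when $|\mc A(m)|\ge2$, the components $\msg{(m,1):Q}{\odot}{1}$ and $\home{\op{forget}m}$ are interchangeable. Neither has a barb, and each has exactly one reduction, which is always enabled and sets $\mc V(\odot,m)$ to $0$. Up to this exchange and $\simeq$, relate each system to itself. Also relate any two systems that contain the loop $\home{!P}$, have $|\mc A(m)|\ge2$, and differ only in that $\mc V(\odot,m)$ is $0$ in one and $1$ in the other.

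This relation preserves barbs and is closed under contexts. The test $\mc V(\odot,m)\le\lambda$ succeeds for both values. So every step can be copied by the other side, except for \rl{spawn-c-s} from $\odot$ to $m$, and in that case the link is present.
\begin{itemize}
\item If the side with value $0$ takes this step, the other side first runs a whole copy of $P$. The two systems become identical.
\item If the side with value $1$ takes it, it produces a message $\msg{(m,1):Q}{\odot}{1}$. The other side runs $\op{unlink}m$ from a new copy of $P$, discards the spawn by \rl{spawn-c-f}, and runs $\op{link}m$. It is left with $\home{\op{forget}m}$ in place of the message.\qedhere
\end{itemize}
\end{proof}

\begin{exa}[Forged Messages]
For $v\in\{1,2\}$ let $Q_v$ be the system with empty configuration, $\mc A(m)=1$, $\mc A(n)=3$, the link $n\lk m$, and $\mc V(m,n)=v$. The message $\msg{(m,0):\overline t}{n}{1}$ can be delivered in $Q_1$ but not in $Q_2$, so $Q_1\not\cong^1Q_2$.

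However, $Q_1\approx_\top Q_2$. Without $\ms{forge}$, every message from $n$ has $\lambda\ge3$, so the tests on $\mc V(m,n)$ give the same answer on both sides. A message addressed to $n_1$ or to $n_2$ can only be dropped, with the same effect. Hence the pairs that differ only by exchanging $1$ and $2$ in $\mc V(m,n)$ and in the targets of such messages form a bisimulation. By Theorem~\ref{thm:fa}, $Q_1\pcong Q_2$. So $\cong$ is strictly finer than $\pcong$.\hfill$\Diamond$
\end{exa}

\section{Related Work and Conclusion}\label{sec:related}

We have characterized the weak barbed congruence of D$\pi$FR and its restriction to programs, and we have determined when contexts applied once are enough. The calculus, the congruence and six of our nine visible rules come from \cite{FLS25}. Equivalences established there by means of $\old$ need to be checked against the new labels. We have not re-examined the case studies of that paper.

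Francalanza and Hennessy \cite{FH08} prove full abstraction for node and link failures, and De Nicola, Gorla and Pugliese \cite{DGP07} do so for dynamic connections. Neither calculus has recovery of nodes. The model of Bocchi et al.\ \cite{BLTV23} has recovery from checkpoints, and compares systems by barbed bisimilarity without a labelled characterization.

Transitions that add a component to the system go back to the asynchronous semantics of Honda and Tokoro \cite{HT91}. Replacing transmitted code by a trigger is due to Sangiorgi \cite{San96}. Our soundness proof, which substitutes the code back, follows the pattern of Jeffrey and Rathke \cite{JR05}.

The closest precedent for Theorem~\ref{thm:one} is the work of Fournet and Gonthier \cite{FG05}. They prove that the one-shot and reduction-closed congruences agree in the asynchronous $\pi$-calculus and the join calculus. The idea of a universal context that stores the names it knows, and reveals its state through nested internal choices over a few barbs, is theirs. Our observer must also perform synchronous actions, travel among locations that may crash, and produce integers. It does so by recording every choice in a log, from which the whole interaction can be recovered. Theorem~\ref{thm:limits} shows that their equality does not carry over to D$\pi$FR without conditions.

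The authors of \cite{FLS25} propose variants of the calculus in which programs manage their own views. It would be interesting to know whether, with such primitives, the $\ms{spawn}$ label could be replaced by labels that only read and write the network.

\appendix

\section{Full Abstraction}

\subsection{Soundness}

\begin{lem}\label{lem:inc2}
Suppose that each of $S$ and $R$ can weakly perform every $\ms{forget}$ and $\ms{create}$ label that the other can perform. Then $\mc A_S=\mc A_R$.
\end{lem}
\begin{proof}
The system $S$ can perform $\ms{forget}(n_\lambda,n)$ if $\mc A_S(n)=\lambda>0$, and $\ms{create}(n,\kappa+1)$ if $\mc A_S(n)=-\kappa\le0$. In both cases $R$ reduces to a state with $\mc A(n)=\mc A_S(n)$. So $\mc A_R(n)\preceq\mc A_S(n)$, and we conclude by symmetry.
\end{proof}

\begin{prop}[Soundness]\label{prop:sound}
${\approx_\emptyset}\subseteq{\cong}$ and ${\approx_\top}\subseteq{\pcong}$.
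\end{prop}
\begin{proof}
Let $\sigma$ range over finite maps from triggers to processes, and let $S\sigma$ be $S$ with each $\overline t$ replaced by $\sigma(t)$. Let $\mc C$ consist of the pairs
\[
\big(\,\nu\tilde w.(S\sigma\parallel L),\ \nu\tilde w.(R\sigma\parallel L)\,\big)
\]
that satisfy the following conditions.
\begin{enumerate}
\item $S\approx_ER$.
\item The triggers in the domain of $\sigma$ occur in $S$ and $R$ only in components $\proc{\op{spawn}m.\overline t}{n}{\lambda}$, $\msg{(m,\kappa):\overline t}{n}{\lambda}$ and $\proc{\overline t}{m}{\kappa}$, with $m$ unrestricted. They do not occur in $L$, in $\tilde w$, or in the range of $\sigma$.
\item For the first inclusion: $E$ is finite, $E\subseteq\tilde w$, and no message of $L$ has its source or target in $E$. For the second: $E=\top$ and $L$ contains no message.
\end{enumerate}
The relation $\mc C$ is symmetric and contains $\approx_\emptyset$, respectively $\approx_\top$. It is closed under contexts, respectively program contexts: rename $\tilde w$ and the triggers apart from the new context, and enlarge $L$ and $\tilde w$. It remains to show that $\mc C$ is a barbed bisimulation.

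By (2), there is no input on a trigger. No rule inspects the payload of a spawn or a message. Hence $R\wstep R'$ implies $R\sigma\parallel L\wstep R'\sigma\parallel L$. Likewise, a reduction of $S\sigma$ comes from a reduction of $S$, unless it involves the image of a component $\proc{\overline t}{m}{\kappa}$.

\emph{Handovers.} Each of the next three operations leaves the left system unchanged, lets the right system reduce, and gives a pair in $\mc C$ again.
\begin{itemize}
\item[(H1)] Suppose $S$ contains $\proc{\overline t}{m}{\kappa}$ with $m_\kappa$ alive. Then $S\lstep{\overline t@m_\kappa}S'$, so $R\lwstep{\overline t@m_\kappa}R'$ with $S'\approx_ER'$. Continue with $S'$, $R'$ and $L\parallel\proc{\sigma(t)}{m}{\kappa}$.
\item[(H2)] Suppose $L$ contains $\proc{\op{spawn}m.P}{n}{\lambda}$ with $n_\lambda$ alive. Take $t$ fresh, let $S$ perform $\ms{spawn}(n_\lambda,m,t)$, and let $R$ match it. Remove the component from $L$ and put $\sigma(t)=P$.
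\item[(H3)] Suppose $L$ contains a message. Proceed as in (H2) with the label $\ms{forge}$, which is enabled by well-formedness and eligible by (3).
\end{itemize}
In each case, the visible step in the answer of $R$ only moves a component between $R\sigma$ and $L$. The other steps of the answer are reductions of the right system.

A reduction or a barb of the left system involves at most two components. Apply (H1) to them where possible, and then (H2) or (H3). Afterwards each of them is either a component of $S$ other than some $\proc{\overline t}{m}{\kappa}$, or a process of $L$ that is not a spawn. Recall that $\mc A_S=\mc A_R$ by Lemma~\ref{lem:inc2}.

\emph{Barbs.} A barb due to $L$ is also a barb of the right system, since $\mc A_S=\mc A_R$. A barb due to $S$ gives an output transition on a channel that is not a trigger, and $R$ matches it weakly.

\emph{Reductions.} There are four cases.
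\begin{itemize}
\item The step is within $S$. Then $R$ matches it as a silent transition.
\item The step is within $L$, by \rl{bang}, \rl{fork}, \rl{new}, \rl{if}, \rl{node}, \rl{msg} or \rl{create-f}. These rules consult only $\mc A$, so the right system takes the same step. For \rl{new}, add the new name to $\tilde w$.
\item The step is within $L$, by \rl{forget}, \rl{link}, \rl{unlink}, \rl{kill} or \rl{create-s}. Then $S\lstep{\alpha}S'$ for the corresponding label $\alpha$, with the same effect on the network. Let $R\wstep R_1\lstep{\alpha}R_2\wstep R'$ be the answer. On the right, the process of $L$ takes its step when $R_1$ is reached. For this its location must be alive in $R_1$. In the first four rules, $\alpha$ guarantees it. For \rl{create-s}, the creating incarnation is alive in $S$ and $S'$, hence in $R$ and $R'$, hence in $R_1$ by monotonicity.
\item The step is a communication between $S$ and $L$. Then $S$ performs an input or an output $\alpha$ that mentions no trigger, and we choose $\ms{bn}(\alpha)$ fresh. On the right, $L$ synchronizes with the visible step of the answer of $R$. Add $\ms{bn}(\alpha)$ to both $\tilde w$ and $E$.
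\end{itemize}
No case adds a message to $L$, and conditions (1)--(3) are preserved.
\end{proof}

\subsection{The Observer}\label{app:observer}

The observer has a single thread, which repeatedly chooses a command and executes it. It keeps a \emph{registry} of the values it knows, and writes every choice in a \emph{log}. A \emph{monitor} can stop it at any time and display the log.

Enlarge $\Sigma$ so that it contains $\ms{loc}$, $\ms{int}$, $\ms{ch}()$ and the sorts of $X$, and contains $\tilde s$ whenever it contains $\ms{ch}(\tilde s)$. It remains finite, since sorts are regular. Let $D_0=D\setminus\mathbb N^+$ if this set is finite, and $D_0=\emptyset$ otherwise. Choose \emph{reserved} names outside $X$: locations $z_i$ for $i\in\mathbb Z_5$, a channel $\mathit{ok}$, and a channel $\mathit{feed}_s$ of sort $\ms{ch}(s)$ for each $s\in\Sigma$.

The log is a word over $\{1,2\}$. It is represented by a tuple $\tilde k=(k_i)_{i\in\mathbb Z_5}$ of channels, which is held on the channel $\mathit{log}$. For $a\in\{1,2\}$ put
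\begin{align*}
\ms{bit}_a.P&=\mathit{log}(\tilde k).\,\nu\tilde k'.\Big(\out{\mathit{log}}{\tilde k'}\ \Big|\ \prod_{i\in\mathbb Z_5}\big(k'_i.\overline{k_i}\mid k'_i.\overline{k_{i+a}}\big)\ \Big|\ P\Big),\\
P\boxplus Q&=\ms{bit}_1.P\oplus\ms{bit}_2.Q .
\end{align*}
Longer $\boxplus$-choices are nested. The registry has one stack for each sort, accessed through the channels $\tilde p=(p_s)_{s\in\Sigma}$. For $v$ and $y$ of sort $s$ put
\begin{align*}
\ms{push}(v).P&=\nu q.\big({!q(r).(\out{r}{v}\boxplus\out{p_s}{r})}\mid P\{q/p_s\}\big),\\
\ms{pick}(y).P&=\nu r.\big(\out{p_s}{r}\mid r(y).P\big),
\end{align*}
and extend both to tuples by iteration. So $\ms{pick}$ can select any entry, and the position of that entry is written in the log. Let
\[
\Done=\ms{bit}_1.\ms{bit}_1.\out{\mathit{menu}}{\tilde p},\qquad\Back=\op{goto}\odot.\Done .
\]
The process $\mathit{Menu}$ is the $\boxplus$-choice of the following lines, taken at all suitable sorts in $\Sigma$ and for all $d\in D_0$:
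\[
\begin{array}{ll}
\text{fresh}&\nu w.\ms{push}(w).\Done\\
\text{feed}&\mathit{feed}_s(y).\ms{push}(y).\Done\\
\text{literal}&\ms{push}(d).\Done\\
\text{count}&\nu l.\out{\mathit{cnt}}{l,\tilde p}\\
\text{equal}&\ms{pick}(y,y').\,\ift{y=y'}{\Done}\\
\text{create}&\ms{pick}(n,j).\,\op{create}n.\,\ms{node}(\_,\iota).\,\ift{\iota=j}{\Back}\\
\text{act}&\ms{pick}(n,j,\tilde u).\,\op{goto}n.\,\ms{node}(\_,\iota).\,\ift{\iota=j}{B}
\end{array}
\]
Here $B$ ranges over the seven bodies
\begin{gather*}
\out{x}{\tilde y}.\Back,\qquad x(\tilde y).\op{goto}\odot.\ms{push}(\tilde y).\Done,\\
\op{link}m.\Back,\qquad\op{unlink}m.\Back,\qquad\op{forget}m.\Back,\\
(\op{spawn}m.\overline t)\mid\Back,\qquad\ms{kill}\mid\Back,
\end{gather*}
and $\tilde u$ lists the free parameters of $B$ among $x,\tilde y,m,t$. Positive integers are produced by restarting a private location:
\[
\mathit{Count}=\op{create}l.\,\ms{node}(\_,\iota).\,\op{goto}\odot.\Big(\ms{push}(\iota).\Done\ \boxplus\ \op{goto}l.\big(\ms{kill}\mid\op{goto}\odot.\out{\mathit{cnt}}{l,\tilde p}\big)\Big).
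\]
Finally,
\begin{align*}
U=\nu\,\mathit{log},\mathit{menu},\mathit{cnt},\tilde k,\tilde p.\Big(\ &\out{\mathit{log}}{\tilde k}\ \Big|\ \prod_{i\in\mathbb Z_5}k_i.\op{create}z_i.\overline{\mathit{ok}}\ \Big|\ \mathit{log}(\tilde k').\big(\overline{k'_0}\oplus\dots\oplus\overline{k'_4}\big)\\
&\Big|\ {!\mathit{menu}(\tilde p).\mathit{Menu}}\ \Big|\ {!\mathit{cnt}(l,\tilde p).\mathit{Count}}\ \Big|\ \ms{push}(\odot,X).\ms{bit}_1.\out{\mathit{menu}}{\tilde p}\ \Big).
\end{align*}
The third factor is the monitor, and the last one is the thread.

We apply Lemma~\ref{lem:house} eagerly to the observer's components. This removes discarded branches and used relays, and makes the writing of a bit a single step.

The observer is \emph{at rest} when the monitor has not started and the thread is at $\ms{bit}_1.\out{\mathit{menu}}{\tilde p}$. We write $\mc O^{\tilde w}_{h,\rho}[S]$ for $S$ in parallel with the observer at rest with log $h$ and registry $\rho$, under the restriction of $\tilde w$ and of the observer's private channels. We always require that:
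\begin{itemize}
\item the names of $S$ have sorts in $\Sigma$;
\item $\rho$ contains $\odot$, $\fn(S)$ and $\tilde w$;
\item $\rho$ contains no reserved name and no private channel of the observer.
\end{itemize}
In particular $S\parallel\home{U}\simeq\mc O^{\emptyset}_{\varepsilon,(\odot,X)}[S]$.

A \emph{command} is a path of the thread from one rest position to the next. It consists of a line of the menu, the positions of the picked entries and, for count, a number of iterations. Its \emph{word} is the sequence of bits written along the path. Its \emph{effect} is as follows.
\begin{itemize}
\item Fresh, feed and literal push a value. Fresh adds the new name to $\tilde w$. Feed needs, and consumes, an output on $\mathit{feed}_s$ placed beside the observer.
\item Count with $j$ iterations pushes $j$.
\item Equal does nothing, and is possible only if the two entries are equal.
\item Create, and act with one of the first six bodies, make the system perform the corresponding transition of Fig.~\ref{fig:lts}. The second body also pushes the values received, and adds the extruded names to $\tilde w$.
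\item Act with the last body adds $\proc{\ms{kill}}{n}{j}$ to the system, while $n_j$ is alive.
\end{itemize}

\begin{lem}[Commands]\label{lem:commands}
Let $\gamma$ be a command with word $g$.
\begin{enumerate}
\item If the effect of $\gamma$ is possible for $S$ and $\rho$, then $\mc O^{\tilde w}_{h,\rho}[S]$ reduces to the rest state with log $hg$ that results from this effect alone.
\item Suppose $\mc O^{\tilde w}_{h,\rho}[S]\wstep T$, where in $T$ the log is $hg$ and the monitor has not started. Then $T$ is a rest state. It results from reductions of $S$, then the effect of $\gamma$, then further reductions of the system.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), run the thread along $\gamma$ and keep the system idle otherwise. Every $\ms{goto}$ targets a live location. In count, fire each $\ms{kill}$ after the thread has left $l$ and before the next $\op{create}l$. In act with the last two bodies, leave the added component idle.

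For (2), the thread has only two kinds of branching. A $\boxplus$-choice is recorded in the log. A failed test, creation or spawn, like the crash of the current location, ends the thread. Since the thread wrote all of $g$, it followed $\gamma$. The last bit of $g$ is the first bit of $\Done$, so the thread is at rest. In count, each $\op{create}l$ succeeded, so the preceding $\ms{kill}$ had fired and the $j$th iteration read the number $j$. In create and act, the test $\iota=j$ fixes the incarnation.

Apart from the one step that constitutes the effect, the thread uses only private or reserved channels, and changes only network entries that involve its private locations. The system knows none of these names. An input or output in a body is on a channel from the registry, so its partner is a component of the system. Erasing the observer from the run therefore leaves the stated sequence.
\end{proof}

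We next show that location barbs determine the log. Consider the states reachable from a rest state. Such a state is \emph{open} if the monitor has not started. It is \emph{frozen at $h$} if the monitor has taken the log $h$ but has not yet chosen.

After the choice, a single token $\overline{k_i}$ moves through a graph with nodes $(h,i)$, where $h$ is a prefix of the log and $i\in\mathbb Z_5$. The successors of $(ha,i)$ are $(h,i)$ and $(h,i+a)$. Once the token is at $(\varepsilon,i)$ we regard it as staying there, and it can produce the location barb $z_i$.

Define properties $\psi_h^i$ of systems by induction on $h$:
\begin{itemize}
\item $\psi^i_\varepsilon(T)$ holds if $T$ has the weak location barb $z_i$;
\item $\psi^i_{ha}(T)$ holds if $T\wstep T'$ for some $T'$ with $\{j\mid\psi^j_h(T')\}=\{i,i+a\}$.
\end{itemize}
Say that $T$ \emph{spells} $h$ if $T\wstep T'$ for some $T'$ that satisfies all five $\psi_h^i$ and none of the ten $\psi^i_{ha}$. All these properties are invariant under $\approx_{\ms l}$, by induction on $h$.

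\begin{lem}[Reading the Log]\label{lem:spell}
A state reachable from a rest state spells $h$ if and only if it reduces by $\wstep$ to a state frozen at $h$.
\end{lem}
\begin{proof}
We claim that $\psi^i_h(T)$ holds exactly when $T$ can reach a state with the token at $(h,i)$. This is clear for $h=\varepsilon$, since only the token gives access to $z_i$. Assume it for $h$, and consider $J=\{j\mid\psi^j_h(T')\}$.

If $T'$ is open or frozen, then $J$ is empty or all of $\mathbb Z_5$, because the monitor may choose any index. Otherwise the token is at some node $(g,l)$. Note that the ten sets $\{l,l+b\}$, for $l\in\mathbb Z_5$ and $b\in\{1,2\}$, are distinct.
\begin{itemize}
\item If $h$ is not a prefix of $g$, then $J=\emptyset$.
\item If $g=h$, then $J=\{l\}$.
\item If $g=hb$, then $J=\{l,l+b\}$.
\item If $g$ is a longer extension of $h$, then $J$ contains two distinct sets of this form, so $|J|\ge3$.
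\end{itemize}
Thus $J=\{i,i+a\}$ exactly when the token is at $(ha,i)$, which proves the claim.

By the claim, a state frozen at $h$ satisfies all $\psi^i_h$ and no $\psi^i_{ha}$. Conversely, let $T'$ have these properties. If its token had been released, it would be at a proper extension of $h$, since it can reach five nodes of level $h$. Then some $\psi^i_{ha}$ would hold. So $T'$ is open or frozen, and it can be frozen at some extension of $h$. This extension is $h$ itself, again because no $\psi^i_{ha}$ holds.
\end{proof}

\begin{lem}[Lockstep]\label{lem:lockstep}
Let $\mc B$ be one of $\cong$, $\pcong$ and $\approx_{\ms l}$. Let two rest states be related by $\mc B$, with the same log and with stacks of the same heights. Suppose the first reaches a rest state $T$, either by executing a command or by a reduction of its system. Then the second reaches a rest state $T'$ with $T\mathrel{\mc B}T'$. In the first case it does so by executing the same command, as in Lemma~\ref{lem:commands}(2). In the second case it does so by reductions of its system.
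\end{lem}
\begin{proof}
Let $h'$ be the log of $T$, and let $T'$ be an answer of the second state with $T\mathrel{\mc B}T'$. By Lemma~\ref{lem:spell}, $T$ spells $h'$ and $h'1$, and spells only extensions of $h'$. Since $\mc B\subseteq{\approx_{\ms l}}$, the same is true of $T'$.

A state that is not open spells at most one word, so $T'$ is open. An open state spells its current log, and only extensions of it. Hence the log of $T'$ is $h'$. If a command was executed, apply Lemma~\ref{lem:commands}(2). Otherwise no bit was written, so the thread has not moved. Housekeeping preserves $\mc B$ by Lemma~\ref{lem:house}.
\end{proof}

The lemma and its proof also apply to the command feed, with the same output on $\mathit{feed}_s$ placed beside both states.

\subsection{Completeness}

\begin{prop}[Completeness]\label{prop:complete}
Let $U$ be built from $X$ and $\Sigma$, where $X$ contains the free names of $S$ and $R$, and $\Sigma$ contains the sorts of all their names.
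\begin{enumerate}
\item[(a)] If $S\cong R$, then $S\approx_\emptyset R$.
\item[(b)] If $S\pcong R$, then $S\approx_\top R$.
\item[(c)] If $D$ is bounded below and $S\parallel\home{U}\approx_{\ms l}R\parallel\home{U}$, then $S\approx_\top R$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mc B$ be $\cong$, $\pcong$ or $\approx_{\ms l}$, respectively. Let $E$ range over finite sets in case (a), and let $E=\top$ otherwise. Put $S\mathrel{\mc R_E}R$ if
\[
\mc O^{\tilde w}_{h,\rho}[S]\ \mathrel{\mc B}\ \mc O^{\tilde w}_{h,\rho}[R]
\]
for some $h$, $\rho$, $\tilde w$ and some choice of reserved names, with $\tilde w\subseteq E$ in case (a). In each case the given pair is in $\mc R_\emptyset$ or $\mc R_\top$, with $\tilde w$ empty. We show that $(\mc R_E)$ is a weak bisimulation.

Let $S\mathrel{\mc R_E}R$ and $S\lstep{\alpha}S'$ with $\alpha$ eligible. Since $\mc B$ is invariant under permutations, we may assume that no name of $\alpha$ is reserved, and that $\ms{bn}(\alpha)$ is disjoint from $\rho$.

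\emph{Loading.} We may also assume that $\rho$ contains the free names and the positive incarnation numbers of $\alpha$, and all integers in its payload. Indeed, let $v\notin\rho$ be such a value, of sort $s$.
\begin{itemize}
\item In cases (a) and (b), add $\home{\out{\mathit{feed}_s}{v}}$ to both sides, which preserves $\mc B$, and execute feed.
\item In case (c), if $v$ is an integer, execute literal or count. If $v$ is a name, it is free in neither system. Execute fresh, and $\alpha$-convert the new name to $v$ on both sides.
\end{itemize}
By Lemma~\ref{lem:lockstep} we obtain $R\wstep R_0$ and $S\mathrel{\mc R_E}R_0$, with $v$ in the registry. It suffices to find an answer from $R_0$. We now proceed by cases on $\alpha$.

\emph{Case $\tau$.} This is Lemma~\ref{lem:lockstep} for a reduction of the system.

\emph{Cases input, $\ms{link}$, $\ms{unlink}$, $\ms{create}$, $\ms{forget}$ and $\ms{spawn}$.} Execute the corresponding command, by Lemma~\ref{lem:commands}(1). The two registries are equal, so the same command produces the same label on both sides. Lemma~\ref{lem:lockstep} gives $R\lwstep{\alpha}R'$ with $S'\mathrel{\mc R_E}R'$.

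These cases and Lemma~\ref{lem:inc2} show that $\mc A_S=\mc A_R$ for all related pairs.

\emph{Case $\alpha=\nu\tilde v.\out{x}{\tilde u}@n_\lambda$.} Execute act with the input body. Lemma~\ref{lem:lockstep} gives $R\lwstep{\alpha'}R'$ with $\alpha'=\nu\tilde v'.\out{x}{\tilde u'}@n_\lambda$ and $\tilde v'$ disjoint from $\rho$, such that
\[
\mc O^{\tilde w,\tilde v}_{h',\rho\tilde u}[S']\ \mathrel{\mc B}\ \mc O^{\tilde w,\tilde v'}_{h',\rho\tilde u'}[R'] .
\]
Apply Lemma~\ref{lem:lockstep} to this pair and the commands equal, in both directions. It shows that two entries of $\rho\tilde u$ are equal exactly when the corresponding entries of $\rho\tilde u'$ are.

If $u_i\notin\tilde v$, then $u_i$ is in $\rho$, so $u_i'=u_i$. If $u_i\in\tilde v$, then $u'_i$ is a name outside $\rho$. As $\rho$ contains $\fn(R)$, we get $u'_i\in\tilde v'$. Moreover the repetitions in $\tilde u$ and $\tilde u'$ agree. So, after renaming $\tilde v'$, we have $\alpha'=\alpha$ and $S'\mathrel{\mc R_{E\cup\tilde v}}R'$.

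\emph{Case $\alpha=\ms{kill}(n_\lambda)$.} Let $K=\proc{\ms{kill}}{n}{\lambda}$. Executing act with the last body gives $R\parallel K\wstep R_1$ with $(S\parallel K)\mathrel{\mc R_E}R_1$. Since $S\parallel K\step S'$, the case $\tau$ gives $R_1\wstep R'$ with $S'\mathrel{\mc R_E}R'$.

Now $\mc A_R(n)=\lambda$ and $\mc A_{R'}(n)=-\lambda$. So some step of $R\parallel K\wstep R'$ kills $n_\lambda$, and $K$ is idle until then. That step consumes a component equal to $K$, which we may take to be $K$ itself. Hence $R\lwstep{\alpha}R'$.

\emph{Case $\alpha=\ms{forge}(n,\lambda,m,\kappa,t)$.} This arises only in case (a). Let $M=\msg{(m,\kappa):\overline t}{n}{\lambda}$. As $\mc A_S=\mc A_R$, we have $R\lstep{\alpha}R\parallel M$. By eligibility the names of $M$ are outside $E$, hence outside $\tilde w$. Closure of $\cong$ under the context $-\parallel M$ gives $(S\parallel M)\mathrel{\mc R_E}(R\parallel M)$.
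\end{proof}

\section{Limits of One-Shot Contexts}

Both counterexamples exploit a resource of which a fixed context has a finite amount, while the labels offer an unlimited amount. We call the outputs $\overline f$ \emph{tokens}, and use the generator
\[
\Gen(Q)=\nu g.\big(\overline g\mid{!g.(\overline f\mid\overline g)}\mid g.Q\big).
\]
It emits tokens until it \emph{stops}, and then starts $Q$.

Each example has the form $S=\Delta\sys\home{P}$ and $R=\Delta\sys\home{P\oplus Z}$, where $P$ starts with a generator. In a fixed context, the two sides copy each other's steps as long as $P$ and $P\oplus Z$ are untouched. A step of $P$ is matched by first choosing $P$, and the choice of $P$ makes the two sides identical. So to prove $S\cong^1R$ it suffices to answer the choice of $Z$, in every derivative of the context.

\begin{prop}\label{prop:integers}
If $D$ is not bounded below, there are $S$ and $R$ with $S\cong^1R$ and $S\not\pcong R$.
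\end{prop}
\begin{proof}
Let $\Delta$ contain only $\odot$, let $a$ carry integers, and put
\begin{align*}
Z&=\nu s.\big(\overline s\mid{!s.a(y).\overline b.\overline s}\big),\\
W&=\nu s.\big(\overline s\mid{!s.a(y).f.(V(y)\mid\overline b.\overline s)}\big),\\
V(y)&=\nu e.\big({!\out{q}{y,e}}\mid\overline e\mid{!e.q(y',e').\,\ift{e=e'}{\overline e}\ \ms{else}\ (\ift{y=y'}{\overline f}\ \ms{else}\ \overline e)}\big),\\
G&={!\,\nu l,e.\,!\,\op{create}l.\big(\ms{kill}\mid\ms{node}(\_,\iota).\op{goto}\odot.\out{q}{\iota,e}\big)},\\
P&=\nu f,q.\,\Gen(W\mid G).
\end{align*}
Both $Z$ and $W$ alternate an input on $a$ with an output on $b$. Each round of $W$ spends a token, and $V(y)$ refunds it at most once. The process $G$ can at any time offer any positive integer on $q$, and offers no others. So an outstanding token can be refunded if and only if its value $y$ is positive, or is also the value of another round that has spent a token.

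Fix a context, and let $c$ be the number of nonpositive literals in it. It can send only these literals and positive integers. Hence at most $c$ outstanding tokens are ever beyond refund. Answer the choice of $Z$ by emitting $c+1$ tokens and stopping. From then on a token can always be obtained silently.

Every later state of either process is in one of two phases: it expects an input on $a$, or it owes an output on $b$. It can silently enable that action, and no other action on a public channel. Its internal steps keep the phase, and touch only private channels and network entries about private locations. Pairing the states that have the same phase and the same surrounding context therefore gives a barbed bisimulation. So $S\cong^1R$.

Suppose $S\pcong R$. By Theorem~\ref{thm:fa}, $S\wstep S'$ for some $S'\approx_\top\Delta\sys\home{Z}$. Let $S'$ stop its generator if it has not yet done so, and let $k$ be the number of tokens emitted. It can then perform $k$ full rounds and one more input, with $k+1$ distinct nonpositive integers. No token can be refunded, so it can no longer output on $b$. But $Z$ can output on $b$ after any such sequence, which is a contradiction.
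\end{proof}

\begin{prop}\label{prop:forging}
For every $D$ there are $S$ and $R$ with $S\cong^1R$ and $S\not\cong R$.
\end{prop}
\begin{proof}
Let $\Delta$ have $\mc A(n)=-2$, the link $n\lk\odot$, and blank views. Put
\begin{align*}
C&=\nu c.\big(\overline c\mid{!c.f.\op{forget}n.\overline c}\big)\mid{!f.\nil},&
J&={!\,\op{goto}n.\op{goto}\odot.\Gen(\nil)},\\
P&=\nu f.\,\Gen(C\mid J),&
Z&=\nu f.\big(\Gen(\nil)\mid C\mid J\big).
\end{align*}
So $C$ can erase $\mc V(\odot,n)$ at the price of a token, and can discard tokens. While $n$ is alive, $J$ can supply a new generator. The communication on $c$ only re-arms the loop and commutes with all other steps, so we perform it eagerly.

\emph{The systems are not congruent.} Call a \emph{round} the sequence of labels
\[
\ms{forge}(n,2,\odot,0,t),\qquad\overline t@\odot_1,\qquad\ms{forge}(n,1,\odot,0,t'),\qquad\overline{t'}@\odot_1
\]
with $t,t'$ fresh. The first delivery sets $\mc V(\odot,n)$ to $2$, and the second needs $\mc V(\odot,n)\le1$. So each round requires one $\op{forget}n$ from $C$. During rounds $n$ stays dead, so $J$ supplies nothing.

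By keeping its generator running, $\Delta\sys\home{Z}$ can perform any number of rounds. Suppose $S\wstep S'\approx_\emptyset\Delta\sys\home{Z}$. To match the first round, $S'$ must have started $C$, and hence stopped its generator. It can then match only boundedly many further rounds. So $S\not\approx_\emptyset R$, and $S\not\cong R$ by Theorem~\ref{thm:fa}.

\emph{The systems are one-shot equivalent.} Fix a context. Once $C$ has started, split a system into a \emph{machine} and a \emph{common part}. The machine consists of $C$, the tokens, and at most one distinguished running generator. The common part is all the rest, including the network, $J$, and any other generators.

Let $b=1$ if $C$ has reached $\op{forget}n$, and $b=0$ otherwise. Let the \emph{supply} $s$ be $\infty$ if the distinguished generator is running, and the number of tokens otherwise. The machine has no barbs. Its steps are \emph{emit}, \emph{stop}, \emph{discard}, \emph{load} (spend a token and set $b=1$), and \emph{fire} (set $b=0$ and $\mc V(\odot,n)=0$).

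Let $v=\mc V(\odot,n)$, and let $\mu$ be the number of messages from $n$ to $\odot$. While $n$ is dead $\mu$ cannot increase, and only the delivery of such a message can make $v$ nonzero. Put
\[
\theta=\mu\quad\text{if }v=0,\qquad\qquad\theta=\mu+1-b\quad\text{if }v\ne0 .
\]
Up to $\simeq$, relate identical systems. Also relate two systems with the same common part, and with machine parameters $(b,s)$ and $(b',s')$, provided that
\[
n\text{ is dead},\qquad b=b'\text{ if }v\ne0,\qquad s\ge\theta\text{ and }s'\ge\theta .
\]
Related systems have the same barbs. We show how the primed side answers each step of the other side.
\begin{itemize}
\item \emph{A message from $n$ to $\odot$ is delivered.} If $v=0$, first make $b'=b$. Firing is harmless since $v=0$, and loading costs one token out of $s'\ge\mu\ge1$. Then copy the step. The new threshold is $\mu-b$, in terms of the old $\mu$, and both supplies meet it.
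\item \emph{Location $n$ is created.} If $b'=1$ and $b=0$, then $v=0$, and we first fire. Copy the step. Stop the distinguished generator if it is running, and obtain a new one from a new copy of the body of $J$. By emitting, loading, discarding and stopping as needed, make the two systems identical.
\item \emph{Any other step of the common part.} Copy it. The threshold does not increase and the supplies do not decrease.
\item \emph{Load or fire, with $v\ne0$.} Copy it. Before a load we have $s'\ge\theta\ge1$, and the load lowers $\theta$ by one and each supply by at most one. Firing leaves $\theta=\mu$.
\item \emph{Any other step of the machine.} It changes neither the network nor $\theta$. If the new supply is at least $\theta$, do nothing. Otherwise it is a finite number $j<\theta\le s'$. Obtain more than $j$ tokens and stop the generator, if there is one. Make $b'=b$, which is needed only if $v=0$ and costs at most one token. Discard down to $j$ tokens. The two systems are now identical.
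\end{itemize}
So the relation is a barbed bisimulation.

It remains to answer the choice of $Z$. If $n$ is dead at that moment, $P$ emits $\mu+1$ tokens and stops, which gives a related pair with $b=b'=0$. If $n$ is alive, $P$ stops at once and obtains a generator from $J$, which gives identical systems. Hence $S\cong^1R$.
\end{proof}

\end{document}
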